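\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\Pone}{\mathscr P_1(\R^d)}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Exponential ergodicity with arbitrary L\'evy noise]
{Exponential ergodicity for SDEs with arbitrary non-degenerate L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

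\begin{abstract}
We determine which pure jump L\'evy noises on $\R^d$ make every dissipative, locally one-sided Lipschitz SDE exponentially ergodic in total variation. The necessary and sufficient condition is that the support of the L\'evy measure spans $\R^d$ and that the large jumps have a finite moment of some positive order. In particular, $d$ independent Poisson processes are enough. We obtain similar characterizations for ergodicity without a rate and for exponential ergodicity in the $L^1$-Wasserstein distance. This removes the overlap condition from a theorem of Liang, Majka and Wang, and extends a one-dimensional theorem of Kulik to all dimensions. The proof applies Brouwer's fixed point theorem to the solution as a function of the jump times. In the second part, by a separate coupling argument, we prove exponential ergodicity and uniform in time propagation of chaos for McKean-Vlasov SDEs with a class of possibly singular L\'evy measures, which includes those of all non-degenerate stable processes of index greater than one.
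\end{abstract}

\maketitle

\section{Introduction and main results}\label{section1}

The long time behaviour of stochastic differential equations (SDEs) with jumps has been studied by many authors, either through the Meyn-Tweedie theory or by constructing couplings (see e.g.\ \cite{Mas,Kul,PSXZ,Maj,LW,APS,LMW}). The basic model is
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+dZ_t ,
\end{equation}
where $b:\R^d\to\R^d$ is measurable and $(Z_t)_{t\ge0}$ is a pure jump L\'evy process with L\'evy measure $\nu$. Its generator is
$$
Lf(x)=\<b(x),\nabla f(x)\>+\int\big(f(x+z)-f(x)-\<\nabla f(x),z\>\I_{\{|z|\le1\}}\big)\,\nu(dz).
$$
We consider drifts that are dissipative, in the sense that for some $\lambda,C_0>0$
\begin{equation}\label{diss}
\<b(x),x\>\le C_0-\lambda|x|^2,\qquad x\in\R^d,
\end{equation}
and locally one-sided Lipschitz, in the sense that for each $R>0$ there is $K_R>0$ with
\begin{equation}\label{osl}
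\<b(x)-b(y),x-y\>\le K_R|x-y|^2,\qquad |x|,|y|\le R.
\end{equation}
As in \cite{LMW}, \emph{we always suppose that \eqref{SDE} has a unique non-explosive strong solution from every starting point}, and we write $P_t(x,\cdot)$ for its transition function. For continuous $b$ this follows from \eqref{diss} and \eqref{osl}, by \cite{GK} and interlacing of the large jumps.

The question is how much noise is needed for exponential ergodicity. Liang, Majka and Wang \cite[Theorem 1.1]{LMW} proved it, in total variation and in the $L^1$-Wasserstein distance, when $K_R$ does not depend on $R$, $\int_{\{|z|>1\}}|z|\,\nu(dz)<\infty$, and the overlap
$$
J(r):=\inf_{|x|\le r}\big(\nu\wedge(\delta_x*\nu)\big)(\R^d)
$$
is positive for some $r>0$. The last condition forces $\nu$ to have an absolutely continuous component (see Remark \ref{rem:J}). Non-degenerate symmetric stable noises, whose L\'evy measures may be singular, are treated in \cite{PSXZ}. Compound Poisson noises with a positive jump density on a subspace are treated in \cite{NR} under controllability hypotheses, and kicks of fixed size are studied in \cite{SS} for linear equations and for a double-well oscillator.

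For general L\'evy measures the closest result is due to Kulik \cite{Kul}. For $d=1$ and locally Lipschitz $b$ satisfying \eqref{diss}, he showed that any $\nu\ne0$ with a finite moment of positive order at infinity gives exponential ergodicity \cite[Proposition 0.1]{Kul}. In higher dimensions his criterion \cite[Theorem 1.3]{Kul} requires a $C^1$ drift of linear growth, a rank condition on the linearized flow, and topological irreducibility. The last two involve the drift and the noise jointly, and have to be checked for the equation at hand.

We show that in every dimension the only non-degeneracy needed is
\begin{equation}\label{span}
\operatorname{span}(\supp\nu)=\R^d. \tag{S}
\end{equation}
Put $V_p(x)=(1+|x|^2)^{p/2}$ and $\|\mu_1-\mu_2\|_{\var,V}=\sup_{|f|\le V}|\mu_1(f)-\mu_2(f)|$. The choice $V=1$ gives the total variation norm $\|\cdot\|_{\var}$. We denote by $W_p$ the $L^p$-Wasserstein distance, and by $\Pone$ the probability measures with finite first moment, with the metric $W_1$. Our main result is the following.

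\begin{theorem}\label{main}
Suppose that \eqref{diss}, \eqref{osl} and \eqref{span} hold.
\begin{itemize}
\item[(i)] If $\int_{\{|z|>1\}}\log|z|\,\nu(dz)<\infty$, then \eqref{SDE} has a unique invariant probability measure $\mu$, and $\|P_t(x,\cdot)-\mu\|_{\var}\to0$ as $t\to\infty$ for every $x\in\R^d$.
\item[(ii)] If $\int_{\{|z|>1\}}|z|^p\,\nu(dz)<\infty$ for some $p>0$, then there are $C,\lambda_0>0$ such that
$$
\|P_t(x,\cdot)-\mu\|_{\var,V_p}\le CV_p(x)e^{-\lambda_0t},\qquad x\in\R^d,\ t\ge0 .
$$
If $p\ge1$, a bound of the same form holds for $W_p(P_t(x,\cdot),\mu)^p$.
\end{itemize}
\end{theorem}

Part (ii) contains both \cite[Theorem 1.1]{LMW} and \cite[Proposition 0.1]{Kul}. The measure $\nu$ may be finite, purely atomic and carried by a narrow cone, so the process need not be strong Feller and need not reach every open set.

The conditions on $\nu$ cannot be weakened. Call \eqref{SDE} \emph{ergodic} in a given distance if there is a probability measure $\mu$ such that the distance from $P_t(x,\cdot)$ to $\mu$ tends to $0$ for every $x$. Call it \emph{exponentially ergodic} if this distance is at most $C(x)e^{-\lambda_0t}$ with $\lambda_0>0$. In the case of $W_1$ we also require $\mu\in\Pone$.

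\begin{theorem}\label{sharp}
Let $\mathscr B$ be the class of continuous drifts satisfying \eqref{diss} and \eqref{osl}, with arbitrary constants. The equation \eqref{SDE} is
\begin{itemize}
\item[(i)] ergodic in total variation for all $b\in\mathscr B$ if and only if \eqref{span} holds and $\int_{\{|z|>1\}}\log|z|\,\nu(dz)<\infty$;
\item[(ii)] exponentially ergodic in total variation for all $b\in\mathscr B$ if and only if \eqref{span} holds and $\int_{\{|z|>1\}}|z|^p\,\nu(dz)<\infty$ for some $p>0$;
\item[(iii)] exponentially ergodic in $W_1$ for all $b\in\mathscr B$ if and only if \eqref{span} holds and $\int_{\{|z|>1\}}|z|\,\nu(dz)<\infty$.
\end{itemize}
\end{theorem}

The main step is to prove that every bounded set is small (Theorem \ref{small}). Take a basis $a_1,\dots,a_d$ in $\supp\nu$, and suppose that during a long time interval the noise makes $N$ jumps close to each $a_i$. The drift brings the process back to a fixed ball after the jumps made at the beginning of the interval, whereas the jumps made at the end simply translate it. Moving the jumps from the beginning to the end, one of each kind at a time, gives a Lipschitz map from $[0,N]^d$ to terminal positions. Its distance from $s\mapsto\sum_is_ia_i$ is bounded independently of $N$. By Brouwer's theorem it covers a ball, and a Lipschitz map covering a ball gives a lower bound by Lebesgue measure on that ball.

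Jump times were used as a source of regularity in \cite{Kul}, and for switched flows in \cite{BLMZ}. Covering a ball in a way that is stable under perturbations is the idea of solid controllability \cite{AKSS,NR}. What is new here is the family of jump times just described, which produces the covering from dissipativity alone and needs no derivative of $b$.

\smallskip

In the second part of the paper we turn to the McKean-Vlasov SDE
\begin{equation}\label{MV}
dX_t=b(X_t,\mu_t)\,dt+dZ_t,\qquad \mu_t=\operatorname{Law}(X_t).
\end{equation}
When $b(x,\mu)=b_1(x)+\int b_2(x,z)\,\mu(dz)$, the associated particle system is
\begin{equation}\label{particles}
dX^{i,n}_t=b_1(X^{i,n}_t)\,dt+\frac1n\sum_{j=1}^nb_2(X^{i,n}_t,X^{j,n}_t)\,dt+dZ^i_t,\qquad 1\le i\le n,
\end{equation}
with independent copies $Z^i$ of $Z$. Uniform in time propagation of chaos and exponential ergodicity were proved in \cite[Theorems 1.2, 1.4 and 1.5]{LMW} under hypotheses which include $J(r)\ge cr^{-\alpha}$ for small $r$, with $c,\alpha>0$. An integral condition on the growth of $J$ is used in \cite[Theorem 3.2]{LMW} and, for kinetic equations, in \cite{LWZ}. We need more than \eqref{span} here, but we need neither a rate nor an absolutely continuous component. It is enough that $\nu$ has infinite mass spread along lines in sufficiently many directions.

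\smallskip
\noindent{\bf Assumption (L).} \emph{There are a $\sigma$-finite measure $\sigma$ on $\R^d\times S^{d-1}$ and a measurable function $g\ge0$ such that
$$
\nu(E)\ge\int\!\!\int_\R\I_E(\zeta+s\theta)\,g(\zeta,\theta,s)\,ds\,\sigma(d\zeta,d\theta)
$$
for all Borel sets $E$, and}
$$
\int\!\!\int_\R\<\theta,e\>^2g(\zeta,\theta,s)\,ds\,\sigma(d\zeta,d\theta)=\infty,\qquad e\in S^{d-1}.
$$

\begin{theorem}\label{chaos}
Suppose that Assumption {\bf(L)} holds, and that for some $p\in(1,2]$ we have $\int_{\{|z|>1\}}|z|^p\,\nu(dz)<\infty$ and $\mu_0(V_p)<\infty$. Let $b_1$ be continuous, and assume that for some $K_1,K_2,K_3,l_0>0$ and all $x,y,z,z'\in\R^d$,
\begin{align*}
\<b_1(x)-b_1(y),x-y\>&\le\big(K_1\I_{\{|x-y|\le l_0\}}-K_2\I_{\{|x-y|>l_0\}}\big)|x-y|^2,\\
|b_2(x,z)-b_2(y,z')|&\le K_3(|x-y|+|z-z'|).
\end{align*}
Let the $X_0^{i,n}$ be i.i.d.\ with law $\mu^n_0\in\Pone$, and let $\mu_t^n$ be the law of $X^{1,n}_t$. There is $K_3^*>0$, depending only on $\nu,K_1,K_2,l_0$, such that if $K_3\le K_3^*$, then
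$$
W_1(\mu_t,\mu_t^n)\le Ce^{-\lambda_0t}W_1(\mu_0,\mu_0^n)+Cn^{-(1-1/p)},\qquad t\ge0,\ n\ge1,
$$
with $C,\lambda_0>0$ independent of $t$, $n$ and $\mu_0^n$.
\end{theorem}

For $p=2$ this is the bound of \cite[Theorem 1.2]{LMW}. The exponent $1-1/p$ is not new: see \cite{Cav} for finite time intervals, and \cite{HYY} for long time estimates with Brownian or stable noise. For ergodicity alone, dissipativity of the form \eqref{diss} suffices.

\begin{theorem}\label{MVerg}
Suppose that Assumption {\bf(L)} holds and $\int_{\{|z|>1\}}|z|\,\nu(dz)<\infty$. Let $b:\R^d\times\Pone\to\R^d$ be continuous, let $b(\cdot,\delta_0)$ satisfy \eqref{diss}, and assume that for some $K_1,K_3>0$ and all $x,y,\mu,\tilde\mu$,
\begin{equation}\label{MVosl}
\<b(x,\mu)-b(y,\tilde\mu),x-y\>\le\big(K_1|x-y|+K_3W_1(\mu,\tilde\mu)\big)|x-y| .
\end{equation}
There is $K_3^*>0$, depending only on $\nu,K_1,\lambda,C_0$, such that if $K_3\le K_3^*$, then \eqref{MV} has a unique invariant measure $\mu$ in $\Pone$. Moreover, for some $\lambda_0>0$ and every $\mu_0\in\Pone$,
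$$
W_1(\mu_t,\mu)\le C(\mu_0)e^{-\lambda_0t},\qquad t\ge0 .
$$
\end{theorem}

\begin{remark}\label{rem:J}
Let $\nu=\nu_{ac}+\nu_s$ be the Lebesgue decomposition, and let $S$ be a Lebesgue null set carrying $\nu_s$. By Fubini's theorem, $(\delta_x*\nu_s)(S)=0$ for almost every $x$. Hence $J(r)\le2\nu_{ac}(\R^d)$ for all $r>0$; compare \cite[Proposition A.5]{LW}. Thus $J(r)>0$ implies \eqref{span}, and $J(0+)=\infty$ implies $\nu_{ac}(\R^d)=\infty$. In the latter case Assumption {\bf(L)} holds: split $\nu_{ac}$ into $d$ equal parts and slice the $i$-th part along the $i$-th coordinate direction. So {\bf(L)} follows from each of the noise conditions used for McKean-Vlasov equations in \cite{LMW}.

We do not claim that {\bf(L)} is necessary. We also note that the constants in \cite{LMW} are more explicit than ours, and that under the overlap condition \cite[Theorem 2.2]{LMW} allows some drifts rougher than \eqref{osl}.
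\end{remark}

We close this section with some examples. Here $e_1,\dots,e_d$ is the standard basis.
\begin{itemize}
\item[(1)] Theorem \ref{main}(ii) applies to $\nu=\sum_i\delta_{e_i}$, to $\nu=\sum_i\sum_{k\ge1}\delta_{e_i/k!}$, and to every stable L\'evy measure whose spectral measure is not carried by a hyperplane. The first two have $J\equiv0$, as does the cylindrical stable L\'evy measure when $d\ge2$.
\item[(2)] Conditions \eqref{diss} and \eqref{osl} hold for $b(x)=-Dx+B(x)+f$, where $D$ is positive definite, $f\in\R^d$, and $B$ is any locally Lipschitz field with $\<B(x),x\>=0$. This includes Galerkin truncations of the Navier-Stokes equations.
\item[(3)] The stable L\'evy measures in (1), and their truncated or tempered versions, satisfy {\bf(L)} with $\zeta=0$. So does the L\'evy measure of $d$ independent gamma processes.
\end{itemize}

The paper is organized as follows. Section \ref{section2} contains the small set theorem and the proofs of Theorems \ref{main} and \ref{sharp}. In Section \ref{section3} we construct a coupling under Assumption {\bf(L)} and prove Theorem \ref{MVerg}. Theorem \ref{chaos} is proved in Section \ref{section4}.

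\section{Exponential convergence for SDEs with non-degenerate L\'evy noise}\label{section2}

We first observe that \eqref{osl} makes $b$ locally bounded. Indeed, if $|x|\le R$, then one of the $2d$ points $y=\pm\sqrt d(R+1)e_j$ satisfies $\<b(x),x-y\>\ge|b(x)|$, and \eqref{osl} bounds the left hand side by a constant depending only on $R$. Also, by \eqref{osl} and Gronwall's inequality, the solution depends continuously on its starting point. Hence it is a strong Markov process whose semigroup preserves $C_b(\R^d)$. The Lebesgue measure of a set $E$ is denoted by $|E|$.

\subsection{Small sets: the jump time approach}
Let $\Pi$ be the orthogonal projection onto the linear space
$\mathcal H=\{e\in\R^d:\int_{\{|z|\le1\}}|\<e,z\>|\,\nu(dz)<\infty\}$, and put
$$
v=-\int_{\{|z|\le1\}}\Pi z\,\nu(dz).
$$
For symmetric $\nu$ we have $v=0$. In this subsection no moment of $\nu$ is needed, and \eqref{diss} is replaced by a weaker condition.

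\smallskip
\noindent{\bf Assumption (A).} \emph{Conditions \eqref{osl} and \eqref{span} hold, and there is $R_0>0$ such that}
$$
\sup_{R_0\le|x|\le r}\<b(x)+v,x\><0\qquad\text{for every }r>R_0 .
$$

\begin{theorem}\label{small}
Under Assumption {\bf(A)} there is a ball $Q$ of radius one with the following property. For every $R>0$ there is $T_0>0$ such that for each $T\ge T_0$ and some $c_{R,T}>0$,
$$
P_T(x,E)\ge c_{R,T}\,|E\cap Q|\qquad\text{for all }|x|\le R\text{ and all Borel sets }E .
$$
\end{theorem}

The proof uses three lemmas. The first is essentially due to Simon \cite{Sim}; we include a proof of the form we need.

\begin{lemma}\label{smallball}
For every L\'evy measure $\nu$ and all $T,\varepsilon>0$,
$$\Pp\Big(\sup_{t\le T}|Z_t-vt|\le\varepsilon\Big)>0.$$
\end{lemma}

\begin{proof}
We may take $\varepsilon<1$. For $\delta\in(0,\varepsilon)$ let $q_\delta=\int_{\{\delta<|z|\le1\}}z\,\nu(dz)$. Let $\mathcal C_\delta$ be the closed convex cone generated by $S_\delta=\supp\nu\cap\{\delta<|z|\le\varepsilon\}$, with $\mathcal C_\delta=\{0\}$ if $S_\delta$ is empty. For $\delta'<\delta$ we have $q_{\delta'}-q_\delta\in\mathcal C_{\delta'}$. So the sets $\mathcal C_\delta-q_\delta$ increase as $\delta\downarrow0$, and their union $D$ is convex.

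We claim that $v\in\overline D$. Otherwise there is $e$ with $\<e,v\><\inf_{y\in D}\<e,y\>$. Then $\<e,z\>\ge0$ on every $S_\delta$, and $\sup_\delta\<e,q_\delta\><-\<e,v\>$. By monotone convergence $e\in\mathcal H$, and therefore $\<e,q_\delta\>\to-\<e,v\>$. This is a contradiction.

Write $Z_t-vt=M^\delta_t+Y^\delta_t-(v+q_\delta)t$. Here $M^\delta$ is the compensated sum of the jumps of size at most $\delta$, and $Y^\delta$ is the independent compound Poisson process formed by the other jumps. By Doob's inequality and the claim, we can fix $\delta$ so small that $\Pp(\sup_{t\le T}|M_t^\delta|\le\varepsilon)>0$ and $\operatorname{dist}(v+q_\delta,\mathcal C_\delta)<\varepsilon/T$. By Carath\'eodory's theorem for cones, there are at most $d$ points $y_j\in S_\delta$ and numbers $\alpha_j>0$ with $|v+q_\delta-\sum_j\alpha_jy_j|<\varepsilon/T$.

On $[0,T]$ the function $\sum_j\lfloor\alpha_jt\rfloor y_j$ stays within $(d+1)\varepsilon$ of $(v+q_\delta)t$. With positive probability, the jumps of $Y^\delta$ on $[0,T]$ consist of exactly one jump for each pair $(j,k)$ with $1\le k\le\alpha_jT$, with time and size as close as we wish to $k/\alpha_j$ and $y_j$. Hence $\sup_{t\le T}|Y^\delta_t-(v+q_\delta)t|\le(d+2)\varepsilon$ with positive probability. This proves the lemma with $(d+3)\varepsilon$ in place of $\varepsilon$, which suffices.
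\end{proof}

We now fix the constants; their order matters. Put $\beta=b+v$. Choose a basis $a_1,\dots,a_d$ of $\R^d$ in $\supp\nu$, let $A$ be the matrix with these columns, and set
$$
a=1+\max_i|a_i|,\qquad C_1=R_0+4+2da .
$$
Fix an integer $N\ge2\|A^{-1}\|(C_1+1)$, and put
$$
n=dN,\qquad s_*=(N/2,\dots,N/2),\qquad Q=B(As_*,1).
$$
Let $G_1,\dots,G_d$ be disjoint open balls centred at $a_1,\dots,a_d$, of radius at most $1/n$ and at positive distance from the origin. Then $0<\nu(G_i)<\infty$.

None of these objects depends on $R$. Given $R$, which we may assume to be at least $R_0+1$, put
$$
M=R+na,\qquad B=1\vee\sup_{|x|\le M+2}|\beta(x)|,\qquad c=-\sup_{R_0\le|x|\le M+2}\<\beta(x),x\>>0,
$$
$$
K=K_{M+2},\qquad \varepsilon=1\wedge\frac c{2B},\qquad \eta=\frac1B,\qquad \tau=\frac{M^2}c,\qquad T_0=(d+1)\tau+2,
$$
and fix $T\ge T_0$.

The next two lemmas are deterministic. Fix a point $x_0$ with $|x_0|\le R$, a c\`adl\`ag function $w$ with $w(0)=0$ and $\sup_{t\le T}|w(t)|\le\varepsilon$, and vectors $z_{ik}\in G_i$ for $1\le i\le d$, $1\le k\le N$. For $\bt=(t_{ik})\in(0,T)^n$ consider the equation
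\begin{equation}\label{ODE}
x(t)=x_0+\int_0^t\beta(x(r))\,dr+w(t)+\sum_{i,k}z_{ik}\I_{\{t_{ik}\le t\}},\qquad 0\le t\le T .
\end{equation}
We call the $t_{ik}$ the marked times. Define $\Gamma:[0,N]^d\to[0,1]^n$ by
$$
\Gamma_{ik}(s)=1\wedge(s_i-k+1)^+ .
$$
Thus $\Gamma_{ik}(s)=1$ for $k\le\lfloor s_i\rfloor$, $\Gamma_{ik}(s)=0$ for $k\ge\lfloor s_i\rfloor+2$, and
\begin{equation}\label{Gamma}
\sum_{i,k}|\Gamma_{ik}(s)-\Gamma_{ik}(s')|=\sum_i|s_i-s_i'| .
\end{equation}

\begin{lemma}\label{path}
Let $x(\cdot)$ solve \eqref{ODE} with marked times $\bt$.
\begin{itemize}
\item[(i)] If $s\in[0,N]^d$ and $\max_{i,k}|t_{ik}-T\Gamma_{ik}(s)|\le\eta$, then $|x(T)-As|\le C_1$.
\item[(ii)] If $\tilde x(\cdot)$ solves \eqref{ODE} with marked times $\tilde\bt$, then
$$|x(T)-\tilde x(T)|\le2Be^{KT}\sum_{i,k}|t_{ik}-\tilde t_{ik}| .$$
\end{itemize}
\end{lemma}

\begin{proof}
The function $y=x-w$ is absolutely continuous between marked times. If $R_0+1\le|y(t)|\le M+1$, then $R_0\le|x(t)|\le M+2$. For almost all such $t$,
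\begin{equation}\label{energy}
\frac d{dt}|y(t)|^2=2\<\beta(x(t)),x(t)\>-2\<\beta(x(t)),w(t)\>\le-2c+2B\varepsilon\le-c .
\end{equation}
Let $h(t)=|y(t)|\vee(R_0+1)$. By \eqref{energy}, $h$ does not increase between marked times as long as $h<M+1$. Each of the $n$ marked jumps increases $h$ by at most $a$, and $h(0)\le R$. Therefore $h\le M$ on $[0,T]$. In particular,
\begin{equation}\label{apriori}
|x(t)|\le M+1,\qquad|\beta(x(t))|\le B,\qquad 0\le t\le T .
\end{equation}
It also follows from \eqref{energy} that $h$ reaches the value $R_0+1$ in any open interval of length $\tau$ without marked times.

(i) We have $t_{ik}\ge T-\eta$ for $k\le\lfloor s_i\rfloor$, and $t_{ik}\le\eta$ for $k\ge\lfloor s_i\rfloor+2$. So the interval $(\eta,T-\eta)$ contains at most $d$ marked times. Its length is at least $(d+1)\tau$, so it contains an open interval of length $\tau$ without marked times. Consequently
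$$
|y((T-\eta)-)|\le R_0+1+da .
$$
Now write
$$
x(T)=y((T-\eta)-)+\int_{T-\eta}^T\beta(x(r))\,dr+w(T)+\sum_{t_{ik}\ge T-\eta}z_{ik}.
$$
The second and third terms have norm at most $1$ each. For each $i$, the number of $k$ with $t_{ik}\ge T-\eta$ is $\lfloor s_i\rfloor$ or $\lfloor s_i\rfloor+1$, and $|z_{ik}-a_i|\le1/n$. Hence the last sum is within $1+da$ of $As$. Adding these bounds gives (i).

(ii) Let $D(t)=\int_0^t(\beta(x(r))-\beta(\tilde x(r)))\,dr$, and let $I$ be the union of the intervals $[t_{ik}\wedge\tilde t_{ik},\,t_{ik}\vee\tilde t_{ik})$. For $t\notin I$, and in particular for $t=T$, we have $x(t)-\tilde x(t)=D(t)$. By \eqref{osl} and \eqref{apriori},
$$
\frac d{dt}|D(t)|\le K|D(t)|+2B\I_I(t)\qquad\text{for almost every }t .
$$
Gronwall's inequality gives $|D(T)|\le2Be^{KT}|I|$.
\end{proof}

Let $\mathcal T$ be the set of $\bt\in(0,T)^n$ for which \eqref{ODE} has a solution. We introduce it only because $b$ may be discontinuous. By Lemma \ref{path}(ii), $F(\bt):=x(T)$ is well defined and Lipschitz on $\mathcal T$. Put $\Lambda=2\sqrt d\,BTe^{KT}$.

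\begin{lemma}\label{cover}
If $\mathcal T$ has full measure in $(0,T)^n$, then for every Borel set $E\subset Q$,
$$
|\{\bt\in\mathcal T:F(\bt)\in E\}|\ge\eta^n(N\Lambda)^{-d}|E| .
$$
\end{lemma}

\begin{proof}
Extend $F$ by continuity to $[0,T]^n$. For each $s$, the set of $\bt\in[0,T]^n$ with $\max_{i,k}|t_{ik}-T\Gamma_{ik}(s)|\le\eta$ is a box with non-empty interior, so the points of $\mathcal T$ are dense in it. By Lemma \ref{path}(i), $|F-As|\le C_1$ on the whole box.

For $u\in[0,1]^n$ define
$$
f_u(s)=F\big((T-\eta)\Gamma(s)+\eta u\big),\qquad s\in[0,N]^d .
$$
The argument of $F$ lies in the box above, so $|f_u(s)-As|\le C_1$. By Lemma \ref{path}(ii) and \eqref{Gamma}, $f_u$ is Lipschitz with constant $\Lambda$.

Let $q\in Q$. The continuous map
$$
s\longmapsto A^{-1}\big(q-f_u(s)+As\big)
$$
takes values within distance $\|A^{-1}\|(1+C_1)\le N/2$ of $s_*$, so it maps $[0,N]^d$ into itself. By Brouwer's theorem it has a fixed point, and at that point $f_u(s)=q$. Thus the image of $f_u$ contains $Q$, and
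$$
|E|=|f_u(f_u^{-1}(E))|\le\Lambda^d|f_u^{-1}(E)| .
$$
Integrate this over $u$, and for fixed $s$ substitute $\bt=(T-\eta)\Gamma(s)+\eta u$. We obtain
$$
\Lambda^{-d}|E|\le\int_{[0,N]^d}\int_{[0,1]^n}\I_E(f_u(s))\,du\,ds\le N^d\eta^{-n}\int_{[0,T]^n}\I_E(F(\bt))\,d\bt ,
$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{small}$]
Let $Z'$ be the process obtained from $Z$ by subtracting its jumps in $G=\bigcup_iG_i$. It is independent of those jumps. Put $w(t)=Z'_t-vt$ and $\Omega_0=\{\sup_{t\le T}|w(t)|\le\varepsilon\}$. If $0<\varepsilon'\le\varepsilon$ and $2\varepsilon'<\operatorname{dist}(0,G)$, then on the event $\{\sup_{t\le T}|Z_t-vt|\le\varepsilon'\}$ there is no jump in $G$ up to time $T$. This event is therefore contained in $\Omega_0$, and Lemma \ref{smallball} gives $\Pp(\Omega_0)>0$.

Let $\Omega_1$ be the event that, for each $i$, $Z$ has exactly $N$ jumps in $G_i$ up to time $T$. It has positive probability and is independent of $Z'$. Conditionally on $\Omega_1$, label the jumps in each $G_i$ in random order. Then their times $\bt=(t_{ik})$ are uniformly distributed on $(0,T)^n$, and independent of their sizes $(z_{ik})$ and of $Z'$.

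The solution started from $x_0$, $|x_0|\le R$, is a measurable functional of $Z$, and it satisfies \eqref{ODE} almost surely on $\Omega_1$. By Fubini's theorem, for almost every value of $(w,(z_{ik}))$ on $\Omega_0\cap\Omega_1$, the set $\mathcal T$ has full measure and $X_T=F(\bt)$ for almost every $\bt$. Lemma \ref{cover} now yields
$$
P_T(x_0,E)\ge\Pp(\Omega_0)\,\Pp(\Omega_1)\,(\eta/T)^n(N\Lambda)^{-d}\,|E\cap Q| ,
$$
and the constant does not depend on $x_0$.
\end{proof}

\subsection{Ergodicity for the SDE \eqref{SDE}: sufficiency}
The following Lyapunov estimates are standard.

\begin{lemma}\label{lyap}
Assume \eqref{diss}.
\begin{itemize}
\item[(i)] If $\int_{\{|z|>1\}}\log|z|\,\nu(dz)<\infty$, then $U(x)=\log(1+|x|^2)$ satisfies $LU(x)\le-\lambda+C\I_{\{|x|\le R\}}$ for some $C,R>0$.
\item[(ii)] If $p>0$ and $\int_{\{|z|>1\}}|z|^p\,\nu(dz)<\infty$, then $LV_p\le C-\frac12p\lambda V_p$, where $C>0$ depends only on $p,\lambda,C_0$ and $\nu$.
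\end{itemize}
\end{lemma}

\begin{proof}
We have $\<b(x),\nabla V_p(x)\>\le pV_p(x)(C_0-\lambda|x|^2)/(1+|x|^2)$. The part of $LV_p(x)$ coming from $|z|\le1$ is $O((1+|x|)^{p-2})$. Since $1+|x+z|^2\le2(1+|x|^2)(1+|z|^2)$, dominated convergence shows that
$$
\int_{\{|z|>1\}}\Big(\frac{V_p(x+z)}{V_p(x)}-1\Big)\,\nu(dz)
$$
is bounded and tends to $0$ as $|x|\to\infty$. This proves (ii). For (i), use $\<b(x),\nabla U(x)\>\le2(C_0-\lambda|x|^2)/(1+|x|^2)$ and $|U(x+z)-U(x)|\le\log2+U(z)$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The hypotheses imply Assumption {\bf(A)}. By Theorem \ref{small}, every compact set is small, and the skeleton chain with kernel $P_1$ is irreducible with respect to Lebesgue measure on $Q$.

(i) By \cite[Theorem 4.2]{MT3}, a non-explosive right process is positive Harris recurrent if $LU\le-\lambda+C\I_S$ for a closed petite set $S$ and a function $U\ge0$ that is bounded on $S$. By \cite[Theorem 6.1]{MT2}, a positive Harris recurrent process with an irreducible skeleton converges in total variation to its invariant probability measure from every point. So (i) follows from Lemma \ref{lyap}(i).

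(ii) We use Harris' theorem in the form of \cite[Theorem 1.2]{HM}. Suppose that $V\ge1$, that $PV\le\gamma V+C'$ with $\gamma<1$, and that the measures $P(x,\cdot)$, $V(x)\le r$, dominate a common non-zero measure for some $r>2C'/(1-\gamma)$. Then $P$ has a unique invariant probability measure $\mu$, and $\|P^k(x,\cdot)-\mu\|_{\var,V}\le CV(x)\vartheta^k$ for some $C>0$ and $\vartheta<1$.

By Lemma \ref{lyap}(ii), It\^o's formula and localization, $P_tV_p\le e^{-p\lambda t/2}V_p+C'$ for all $t\ge0$. Choose $R$ with $\{V_p\le4C'\}\subset B(0,R)$, and then $T\ge T_0$ with $e^{-p\lambda T/2}<1/2$. Harris' theorem applies to $P_T$, whose invariant measure must be the one found in (i). For $t=kT+r$ with $0\le r<T$, the inequality $P_rV_p\le(1+C')V_p$ gives
$$
\|P_t(x,\cdot)-\mu\|_{\var,V_p}\le(1+C')\|P_{kT}(x,\cdot)-\mu\|_{\var,V_p}\le C(1+C')V_p(x)\vartheta^k .
$$
Finally, for $p\ge1$ we have $W_p(\mu_1,\mu_2)^p\le2^{p-1}\int|x|^p\,|\mu_1-\mu_2|(dx)$ by \cite[Theorem 6.15]{Vil}.
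\end{proof}

\subsection{Ergodicity for the SDE \eqref{SDE}: necessity}
Two smooth, globally Lipschitz drifts already force the conditions on $\nu$.

\begin{proof}[Proof of Theorem $\ref{sharp}$]
Sufficiency is contained in Theorem \ref{main}. If \eqref{span} fails, there is a unit vector $e$ with $\<Z_t,e\>=0$ for all $t$. Take $b(x)=-x+2\tanh(\<x,e\>)e$, and let $r_0>0$ solve $r_0=2\tanh r_0$. The hyperplanes $\{\<x,e\>=0\}$ and $\{\<x,e\>=r_0\}$ are both invariant, so \eqref{SDE} is not ergodic in either distance.

For the moment conditions take $b(x)=-x$ and $X_0=0$, so that $X_t=\int_0^te^{-(t-s)}\,dZ_s$. If $\int_{\{|z|>1\}}\log|z|\,\nu(dz)=\infty$, then $X_t$ has no limit in law \cite[Theorem 17.11]{Sato}. This proves (i).

If a limit $\mu$ exists, it is the law of $X_t+e^{-t}Y$, where $Y$ has law $\mu$ and is independent of $X_t$. Hence, if $\mu$ has a finite moment of order $p>0$, so does $X_1$. The law of $X_1$ is infinitely divisible with L\'evy measure $\int_0^1\nu(e^s\,\cdot)\,ds$. Such a law has a finite $p$-th moment exactly when its L\'evy measure has one outside the unit ball \cite[Theorem 25.3]{Sato}. It follows that $\int_{\{|z|>1\}}|z|^p\,\nu(dz)<\infty$. With $p=1$ this proves (iii).

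For (ii) it remains to show that $\mu$ has a finite moment of some positive order if $\|P_t(0,\cdot)-\mu\|_{\var}\le Ce^{-\lambda_0t}$. Let $\phi_t$ and $\phi$ be the characteristic functions of $X_t$ and $\mu$. Then $\phi(\xi)=\phi_t(\xi)\phi(e^{-t}\xi)$. Choose $r>0$ with $|\phi(\xi)|\ge1/2$ for $|\xi|=r$. For such $\xi$ we also have $|\phi_t(\xi)|\ge1/2$, and so
$$
|1-\phi(e^{-t}\xi)|\le2|\phi_t(\xi)-\phi(\xi)|\le2Ce^{-\lambda_0t}.
$$
Thus $|1-\phi(\xi)|=O(|\xi|^{\lambda_0})$ as $\xi\to0$. The truncation inequality
$$\mu(\{y:|y_j|>2/s\})\le s^{-1}\int_{-s}^s|1-\phi(ue_j)|\,du$$
shows that $\mu$ has finite moments of all orders $p<\lambda_0$.
\end{proof}

\section{Exponential convergence for McKean-Vlasov SDEs with singular L\'evy noise}\label{section3}

Letting $y\to x$ along a fixed direction in \eqref{MVosl}, we see that
\begin{equation}\label{Lipmu}
|b(x,\mu)-b(x,\tilde\mu)|\le K_3W_1(\mu,\tilde\mu).
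\end{equation}
Solutions of \eqref{MV} are understood to have locally bounded first moments. If $b$ is continuous and satisfies \eqref{MVosl}, and $\int_{\{|z|>1\}}|z|\,\nu(dz)<\infty$, then \eqref{MV} is well posed for $\mu_0\in\Pone$ by \cite[Proposition 3.1]{LMW}. The growth condition on $b(0,\mu)$ required there follows from \eqref{Lipmu}. The equation with a frozen flow $(\mu_t)_{t\ge0}$, and the system \eqref{particles}, have drifts that are continuous and one-sided Lipschitz in space, so they are well posed by \cite{GK}.

\subsection{Coupling along lines}
We couple only a compound Poisson part of the noise, with rate $m$ and jump law $\rho$. At short distances we use an optimal transport coupling of the jumps, in the spirit of the optimal Markovian couplings of \cite{Chen}. This replaces the refined basic coupling of \cite{LW,LMW}, and it is the reason why no growth rate of $J$ is needed.

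Given couplings $\pi_u$, $u\in\R^d$, of $\rho$ with itself, and a function $\varphi$ on $[0,\infty)$, put
$$
\cG\varphi(u)=m\int\big(\varphi(|u+z-z'|)-\varphi(|u|)\big)\,\pi_u(dz,dz').
$$

\begin{lemma}\label{coupling}
Suppose that Assumption {\bf(L)} holds, and let $K\ge1$. There are $m>0$, a compactly supported probability measure $\rho$ with $m\rho\le\nu$, and $\delta,\eta\in(0,1/2]$ with the following property. For every $l\ge1$ there is a measurable family $(\pi_u)$ such that, for all sufficiently large $c$, the functions
$$
\chi(r)=r\wedge\delta,\qquad\psi(r)=\chi(r)+\eta\Big(\frac{1-e^{-cr}}c+e^{-cl}r\Big)
$$
satisfy, with $r=|u|$,
\begin{itemize}
\item[(i)] $\cG\chi(u)\le-Kr$ and $\cG\psi(u)\le-Kr$ if $r<\delta$;
\item[(ii)] $\cG\psi(u)\le-\eta ce^{-cr}$ if $\delta\le r\le l$;
\item[(iii)] $\cG\psi(u)=0$ if $r>l$.
\end{itemize}
\end{lemma}

Derivatives of $\chi$ and $\psi$ are always taken from the right. Note that
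\begin{equation}\label{psiprime}
\eta e^{-cl}\le\psi'\le2,\qquad\text{and}\qquad\psi'(r)\le2\eta e^{-c(r\wedge l)}\ \text{ for }r\ge\delta .
\end{equation}

\begin{proof}
Take bounded sets $S_H\uparrow\R^d\times S^{d-1}$ of finite $\sigma$-measure, and replace $g$ by $g_H=(g\wedge H)\I_{S_H}(\zeta,\theta)\I_{\{|s|\le H\}}$. The continuous functions $e\mapsto\iint\<\theta,e\>^2g_H\,ds\,d\sigma$ increase to infinity on the sphere as $H\to\infty$, hence they do so uniformly. Fix a large $H$ and normalize $g_H$ in $s$. Writing $a=(\zeta,\theta)$, we obtain a finite measure $\bar\sigma(da)$ with bounded support and probability densities $g_a$ on $[-H,H]$ such that
$$
m\rho(E):=\iint\I_E(\zeta+s\theta)g_a(s)\,ds\,\bar\sigma(da)\le\nu(E),\qquad\inf_{|e|=1}\int\<\theta,e\>^2\,\bar\sigma(da)\ge2K+8 .
$$
Here $m\ge2K+8$ is the total mass of $\bar\sigma$.

Let $g_a^\varepsilon$ be the convolution of $g_a$ with the uniform density on $[-\varepsilon,\varepsilon]$. Then $\|g_a^\varepsilon(\cdot-h)-g_a^\varepsilon\|_{L^1}\le|h|/\varepsilon$. By dominated convergence we can fix $\varepsilon\in(0,1]$ such that $2\int\|g_a-g_a^\varepsilon\|_{L^1}\,\bar\sigma(da)\le1$. Put
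$$
\delta=\frac{\varepsilon}{m(H+3)},\qquad\eta=\frac\delta{4m}.
$$
Below, $r'=|u+z-z'|$, and $\Ee$ denotes integration with respect to $\pi_u$.

(i) Let $\varphi(r)=\chi(r)+\delta r$, so that $\varphi(|x-y|)$ is a metric. For $r<\delta$ let $\pi_u$ minimize $\Ee\varphi(r')$. Optimal couplings for a continuous non-negative cost can be chosen measurably in the marginals \cite[Corollary 5.22]{Vil}. The case $u=0$ is trivial, so let $u=re$ with $|e|=1$.

Let $f$ satisfy $|f(x)-f(y)|\le\varphi(|x-y|)$. Fix $a$, and put $h=\<u,\theta\>$ and $f_a(s)=f(\zeta+s\theta)-f(\zeta)$. Since $|u-h\theta|\le r-\frac12r\<e,\theta\>^2$ and $\varphi'\ge1$ on $[0,\delta)$,
$$
f(u+\zeta+s\theta)-f(\zeta+s\theta)\le\varphi(r)-\tfrac12r\<e,\theta\>^2+f_a(s+h)-f_a(s).
$$
Moreover, $|f_a(s+h)-f_a(s)|\le2r$, and $|f_a|\le\varphi(H+2)=\delta(H+3)$ on $[-H-2,H+2]$. Hence
\begin{align*}
\int\big(f_a(s+h)-f_a(s)\big)g_a(s)\,ds
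&\le2r\|g_a-g_a^\varepsilon\|_{L^1}+\int f_a(s)\big(g_a^\varepsilon(s-h)-g_a^\varepsilon(s)\big)\,ds\\
&\le2r\|g_a-g_a^\varepsilon\|_{L^1}+r/m .
\end{align*}
Integrating with respect to $\bar\sigma$, we get
$$
m\int\big(f(u+z)-f(z)\big)\,\rho(dz)\le m\varphi(r)-(K+4)r+2r .
$$
By Kantorovich duality, $\cG\varphi(u)\le-(K+2)r$. It follows that
$$\cG\chi(u)\le\cG\varphi(u)+m\delta r\le-(K+1)r$$
and that $\delta\,\Ee r'\le\varphi(r)\le2r$. As $0\le(\psi-\chi)(s)\le2\eta s$, we conclude that
$$
\cG\psi(u)\le\cG\chi(u)+4m\eta r/\delta\le-Kr .
$$

(ii) For $\delta\le r\le l$ let $\pi_u$ be the law of $(\zeta+S\theta,\zeta+S'\theta)$, where $a$ has law $\bar\sigma/m$ and, given $a$, the variables $S,S'$ are independent with density $g_a$. This law does not depend on $u$. Given $a$, the law of $S-S'$ is symmetric, has no atoms, and has $0$ in its support. Also $\<u,\theta\>\ne0$ with positive probability. Therefore $\Pp(|u+(S-S')\theta|<|u|)>0$ for every $u\ne0$.

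By Fatou's lemma the sets $\{u:\Pp(|u+(S-S')\theta|<|u|-\kappa)>\kappa\}$ are open. They increase as $\kappa\downarrow0$, so one of them contains the compact set $\{\delta\le|u|\le l\}$. Fix this $\kappa>0$. Since $\cG\chi(u)\le0$ and $r'-r\le2H$,
$$
\cG\psi(u)\le m\eta e^{-cr}\Big(\frac{1-\Ee e^{c(r-r')}}c+2H\Big)\le m\eta e^{-cr}\Big(\frac{1-\kappa e^{c\kappa}}c+2H\Big).
$$
For all large $c$ this is at most $-\eta ce^{-cr}$.

(iii) For $r>l$ take $z=z'$.
\end{proof}

We now describe the coupled processes. Write the noise as the sum of a L\'evy process $Z'$ and an independent compound Poisson process with L\'evy measure $m\rho$. Two processes $X$ and $Y$, each with its own drift, are driven by the same $Z'$ and the same Poisson clock of rate $m$. When the clock rings at time $t$, we draw $(z,z')$ from $\pi_{X_{t-}-Y_{t-}}$, and add $z$ to $X$ and $z'$ to $Y$. There are finitely many rings in bounded time, so this defines the pair for all times.

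Conditionally on the initial values, on $Z'$, on the clock and on all earlier draws, each of $z$ and $z'$ has law $\rho$. Hence each process is driven by a copy of $Z$ that is independent of the initial values.

Between rings, $r_t=|X_t-Y_t|$ is absolutely continuous, and $\dot r_t=0$ almost everywhere on $\{r_t=0\}\cup\{r_t=\delta\}$. So for $\varphi\in\{\chi,\psi\}$ the process
\begin{equation}\label{ito}
\varphi(r_t)-\int_0^t\big(\varphi'(r_s)\dot r_s+\cG\varphi(X_s-Y_s)\big)\,ds
\end{equation}
is a local martingale.

\subsection{Convergence in $W_1$}
We combine Lemma \ref{coupling} with a distance weighted by a Lyapunov function. This device comes from \cite{HMS}, and was used for McKean-Vlasov equations in \cite{EGZ,LMW}.

\begin{proof}[Proof of Theorem $\ref{MVerg}$]
(i) Let $V=V_1$, and let $L[\mu]$ be the operator $L$ with drift $b(\cdot,\mu)$. Assume that $K_3\le\lambda/4$. By Lemma \ref{lyap}(ii), \eqref{Lipmu} and $|\nabla V|\le1$,
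$$
L[\mu]V\le C-\tfrac12\lambda V+\tfrac14\lambda\,\mu(V),
$$
where $C$ depends only on $\nu,\lambda,C_0$. It\^o's formula and Gronwall's inequality give
$$
\mu_t(V)\le e^{-\lambda t/4}\mu_0(V)+(4C/\lambda)(1-e^{-\lambda t/4}).
$$
So the closed set $\cK=\{\mu\in\Pone:\mu(V)\le8C/\lambda\}$ is invariant, and every solution enters it in finite time. For $\mu\in\cK$ we have $L[\mu]V\le3C-\lambda V/2$.

(ii) Apply Lemma \ref{coupling} with $K=2K_1+1$, and let $\rho$ be carried by $B(0,H_1)$. Put
$$
C_2=6C+4mH_1,\qquad l=1\vee\frac{8C_2}\lambda,\qquad\varepsilon=\frac{16\eta K_1}{\lambda\delta}\,e^{-cl}.
$$
Here $c$ is chosen so large that the lemma applies and
\begin{equation}\label{choice}
\varepsilon C_2\le1,\qquad\eta(c-2K_1l)e^{-cl}\ge\varepsilon\delta C_2 .
\end{equation}
The second condition is the same as $c\ge2K_1l+16K_1C_2/\lambda$. With $r=|x-y|$, define
$$
\Theta=V(x)+V(y),\qquad G=\chi(r)\Theta,\qquad F=\psi(r)+\varepsilon G .
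$$
Since $\Theta\ge r\vee1$, we have $\delta r\le G\le\Theta$. Therefore
\begin{equation}\label{equiv}
\varepsilon\delta r\le F\le(2/\delta+\varepsilon)G\le(2/\delta+\varepsilon)\Theta .
\end{equation}

(iii) Let $(\mu_t)$ and $(\tilde\mu_t)$ be the laws of two solutions started in $\cK$. Construct $(X,Y)$ as above, with drifts $b(\cdot,\mu_t)$ and $b(\cdot,\tilde\mu_t)$ and initial laws $\mu_0$ and $\tilde\mu_0$. By uniqueness for the frozen equations, $X_t$ and $Y_t$ have laws $\mu_t$ and $\tilde\mu_t$. Put $\omega=\omega_t=K_3W_1(\mu_t,\tilde\mu_t)$, so that $\dot r\le K_1r+\omega$.

For a function $\Phi$ of $(x,y)$, let $\cA\Phi$ denote the drift coefficient of the semimartingale $\Phi(X_t,Y_t)$. By \eqref{ito}, \eqref{psiprime}, Lemma \ref{coupling} and \eqref{choice},
\begin{equation}\label{Apsi}
\cA\psi(r)\le2\omega+\begin{cases}
-\varepsilon C_2\chi(r),&r\le l,\\
2\eta K_1e^{-cl}r,&r>l.
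\end{cases}
\end{equation}
By the product rule,
$$
\cA G=\chi'(r)\dot r\,\Theta+\chi(r)\big(L[\mu_t]V(x)+L[\tilde\mu_t]V(y)\big)+m\int\big(\chi(r')-\chi(r)\big)\Theta'\,d\pi_{x-y},
$$
where $r'=|x-y+z-z'|$ and $\Theta'=V(x+z)+V(y+z')$.

If $r\ge\delta$, the first term vanishes and the last is not positive. If $r<\delta$, then Lemma \ref{coupling}(i) gives $\int\chi(r')\,d\pi_{x-y}\le r$, so that $\int|\chi(r')-\chi(r)|\,d\pi_{x-y}\le2r$. Since $|\Theta'-\Theta|\le2H_1$, the last term is then at most $-Kr\Theta+4mH_1r$, while the first is at most $(K_1r+\omega)\Theta$. In both cases,
\begin{equation}\label{AG}
\cA G\le\omega\Theta+C_2\chi(r)-\tfrac12\lambda G .
\end{equation}
For $r>l$ we have $2\eta K_1e^{-cl}r=\varepsilon\lambda\delta r/8\le\varepsilon\lambda G/8$ and $C_2\chi(r)\le\lambda G/8$. So \eqref{Apsi}, \eqref{AG} and \eqref{equiv} give, for all $x,y$,
$$
\cA F\le\omega(2+\varepsilon\Theta)-\tfrac14\varepsilon\lambda G\le\omega(2+\varepsilon\Theta)-2\lambda_0F,\qquad\lambda_0:=\frac{\varepsilon\lambda}{8(2/\delta+\varepsilon)} .
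$$

Let $f(t)=\Ee F(X_t,Y_t)$. By \eqref{equiv}, $f$ is bounded by a constant that does not depend on $\mu_0,\tilde\mu_0\in\cK$, and $\omega_t\le K_3f(t)/(\varepsilon\delta)$. Localization and Fatou's lemma yield
$$
e^{2\lambda_0t}f(t)\le f(0)+\frac{K_3(2+16\varepsilon C/\lambda)}{\varepsilon\delta}\int_0^te^{2\lambda_0s}f(s)\,ds .
$$
Choose $K_3^*\le\lambda/4$ so that the factor in front of the integral is at most $\lambda_0$ when $K_3\le K_3^*$. Then $f(t)\le e^{-\lambda_0t}f(0)$, and so
$$
W_1(\mu_t,\tilde\mu_t)\le C_3e^{-\lambda_0t}\qquad\text{for all }\mu_0,\tilde\mu_0\in\cK .
$$

(iv) Write $\mu_t=S_t\mu_0$. The maps $S_t$ form a semigroup, and the synchronous coupling shows that $S_t$ is Lipschitz on $\Pone$ with constant $e^{(K_1+K_3)t}$. The closures of the sets $S_t\cK$ decrease in $t$ and have diameter at most $C_3e^{-\lambda_0t}$. Since $\Pone$ is complete, they intersect in a single point $\mu$. By continuity, $S_t\mu=\mu$ for every $t$. Every solution enters $\cK$, so the asserted bound follows, and with it the uniqueness of $\mu$.
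\end{proof}

\section{Uniform in time propagation of chaos}\label{section4}

We couple the particles one by one with independent nonlinear processes, following the scheme of \cite{DEGZ} and \cite[Section 4]{LMW}. The new input is Lemma \ref{coupling}.

\begin{proof}[Proof of Theorem $\ref{chaos}$]
(i) We first bound the moments of $\mu_t$. The drift $b_1+b_2(0,0)$ satisfies \eqref{diss} with $\lambda=K_2/2$. It differs from $b(x,\mu_t)$ by at most $K_3(|x|+\gamma_t)$, where $\gamma_t=\int|z|\,\mu_t(dz)$. We have $|\nabla V_p|\le pV_p^{1-1/p}$ and, by Young's inequality, $p\gamma_tV_p^{1-1/p}\le\gamma_t^p+(p-1)V_p$. If $K_3\le K_2/24$, then Lemma \ref{lyap}(ii) gives
$$
L[\mu_t]V_p\le C-\tfrac14K_2V_p+3K_3V_p+K_3\gamma_t^p\le C-\tfrac18K_2V_p+\tfrac1{24}K_2\gamma_t^p .
$$
Hence $\mu_t(V_p)\le\mu_0(V_p)+8C/K_2+\frac13\sup_{s\le t}\gamma_s^p<\infty$. Since $\gamma_s^p\le\mu_s(V_p)$, it follows that
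\begin{equation}\label{moment}
\sup_{t\ge0}\mu_t(V_p)<\infty .
\end{equation}

(ii) Apply Lemma \ref{coupling} with $K=2K_1+1$, $l=l_0\vee1$, and a sufficiently large $c>2K_1l$. Put $c_1=\eta e^{-cl}$ and $k(r)=K_1r\I_{\{r\le l\}}-K_2r\I_{\{r>l\}}$. By \eqref{psiprime}, in the three cases of the lemma the quantity $\psi'(r)k(r)+\cG\psi(u)$, $r=|u|$, is at most $-r$, $-c_1(c-2K_1l)$ and $-c_1K_2r$, respectively. As $c_1r\le\psi(r)\le2r$, there is $\lambda_0>0$ such that
\begin{equation}\label{contract}
\psi'(|u|)k(|u|)+\cG\psi(u)\le-2\lambda_0\psi(|u|),\qquad u\in\R^d .
\end{equation}

(iii) Let $(\bar X_0^i,X_0^{i,n})$, $1\le i\le n$, be independent $W_1$-optimal couplings of $\mu_0$ and $\mu_0^n$. Give $\bar X^i$ the drift $b(\cdot,\mu_t)$, and give $X^{i,n}$ the drift in \eqref{particles}. Couple each pair as in Section \ref{section3}, using independent copies of $Z'$ and of the clock for different $i$.

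List the rings of all the clocks in order of time. The conditioning argument in Section \ref{section3} shows that the noises driving $\bar X^1,\dots,\bar X^n$ are independent copies of $Z$, independent of the initial values. The same holds for the noises driving $X^{1,n},\dots,X^{n,n}$. Thus the $\bar X^i_t$ are i.i.d.\ with law $\mu_t$, and $(X^{i,n})$ solves \eqref{particles}.

Let $r^i_t=|\bar X_t^i-X_t^{i,n}|$. Between rings,
\begin{equation}\label{rdot}
\dot r^i_t\le k(r_t^i)+K_3\Big(r^i_t+\frac1n\sum_jr_t^j\Big)+\Delta^i_t,
\end{equation}
where
$$
\Delta_t^i=\Big|\frac1n\sum_{j=1}^n\Big(b_2(\bar X^i_t,\bar X_t^j)-\int b_2(\bar X^i_t,z)\,\mu_t(dz)\Big)\Big| .
$$
By \eqref{moment}, the summands are bounded in $L^p$ uniformly in $t$. Given $\bar X^i_t$, those with $j\ne i$ are independent and centred. For independent centred real random variables and $1\le p\le2$ one has $\Ee|\sum_j\xi_j|^p\le2\sum_j\Ee|\xi_j|^p$, see \cite{BE}. Applying this to each coordinate, and bounding the term $j=i$ separately, we get
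$$\Ee\Delta^i_t\le C_4n^{1/p-1}$$
with $C_4$ independent of $t$ and $n$.

(iv) Put $f(t)=\frac1n\sum_i\Ee\psi(r_t^i)$. This function is locally bounded, by \eqref{rdot}, Gronwall's inequality and the boundedness of the jumps of $r^i$. By \eqref{ito}, \eqref{contract}, \eqref{rdot} and $\psi'\le2$,
$$
e^{2\lambda_0t}f(t)\le f(0)+\int_0^te^{2\lambda_0s}\Big(\frac{4K_3}{c_1}f(s)+2C_4n^{1/p-1}\Big)\,ds .
$$
Let $K_3^*=\min\{K_2/24,\,c_1\lambda_0/4\}$. For $K_3\le K_3^*$, Gronwall's inequality gives
$$
f(t)\le e^{-\lambda_0t}f(0)+2C_4\lambda_0^{-1}n^{1/p-1}.
$$
Since $c_1W_1(\mu_t,\mu_t^n)\le f(t)$ and $f(0)\le2W_1(\mu_0,\mu_0^n)$, the theorem follows.
\end{proof}

\end{document}
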